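\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Arbitrary long-time dynamics in mean-field equations\\ for stochastic particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
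\maketitle

\begin{abstract}
Misanthrope-type particle systems on a large complete graph are described by a non-linear birth death equation, known as exchange-driven growth. Under detailed balance its solutions converge to an equilibrium determined by the density, and it has been an open problem what happens otherwise. We show that every robust finite-dimensional dynamics occurs. For any density and any inward pointing vector field on a ball, there is an open set of bounded, uniformly positive jump rates for which the flow on the global attractor is conjugate to that of an arbitrarily small perturbation of the field. These rates violate detailed balance only by a factor arbitrarily close to one, and the particle system follows the same dynamics at all large times. This gives systems with any number of stable equilibria of equal density and exponentially slow mixing, with an oscillating stationary state, and with strange attractors. In contrast, under exact detailed balance we prove that the mean-field limit holds uniformly in time, also in the presence of condensation.
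\end{abstract}

\section{Introduction}

Misanthrope-type processes \cite{cocozza} are lattice gases in which single particles jump at a rate depending on the occupation numbers of the departure and the target site. They include zero-range processes and are standard models of condensation \cite{evans,godreche}. Grosskinsky and Jatuviriyapornchai \cite{GJ} proved that on a large complete graph the fraction $f_k(t)$ of sites with $k$ particles follows a closed mean-field equation on bounded time intervals (see \cite{HLS,KM} for later extensions). In cluster kinetics this equation is called exchange-driven growth \cite{BK}, and it is a relative of the Becker--D\"oring equations \cite{BCP}. It is mostly used to predict behaviour at large times, and several basic questions about this regime were raised in \cite[Sections 4.2 and 4.3]{GJ}. Does the density determine the stationary solution, and do all solutions converge? Do the stationary marginals of the particle system converge to a stationary solution? Is the mean-field limit uniform in time, and does the particle system relax quickly?

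If the rates satisfy detailed balance, the particle system has stationary product measures and the equation has a free energy. Convergence to equilibrium, with loss of the excess mass above a critical density, was proved in this case by Schlichting \cite{Sch}, see also Esenturk and Vel\'azquez \cite{EV}. Without detailed balance, convergence is known under monotonicity assumptions on the rates or for small density \cite{EV}, and the general case is listed as an open problem in \cite{Sch}. There are reasons to expect simple behaviour: the system is closed, occupation numbers only change by one, and every stationary solution is reversible for its own birth death chain. We know of no earlier example with positive rates in which uniqueness or convergence fails.

In this paper we show that without detailed balance there is no restriction on the robust finite-dimensional dynamics that can occur. Up to an arbitrarily small error in $C^r$, every inward pointing vector field on a ball of any dimension describes the whole global attractor of the mean-field equation at a prescribed density. The rates are those of a given zero-range process multiplied by a positive matrix with finitely many parameters. Detailed balance holds if this matrix is symmetric, and ours is symmetric up to a factor $1+\epsilon$. We transfer the result to the particle system at arbitrarily large times, including its stationary state, and obtain a negative answer to each of the above questions. For a symmetric matrix we prove instead that the mean-field limit is uniform in time at every density, which covers condensing zero-range processes.

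Oscillations have been found before in Becker--D\"oring type models with additional mechanisms, such as atomization of large clusters \cite{PV} or injection and depletion \cite{NPSV}, and in other mean-field systems such as networks of queues with several customer classes \cite{RSV}. That a class of equations can contain arbitrary dynamics is known for mass-action kinetics with a freely chosen reaction network \cite{Kor}, for competing species \cite{Smale} and for parabolic equations \cite{Pol}. From the last of these we borrow the strategy of realizing a vector field on a centre manifold. Here the network is fixed and infinite, all of its reactions have to be present and nearly balanced, and we need to control all solutions. The main new ingredients are a colouring of the occupation numbers, its combination with P\'olya's theorem on positive polynomials, and an entropy estimate that survives the loss of detailed balance.

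Section \ref{sec:notation} contains the setting and the results, and the main theorem is proved in Section \ref{sec:proof}. The results on the particle system are proved in Section \ref{sec:particle}. We work out examples in Section \ref{sec:examples} and comment on the scope of the results in Section \ref{sec:discussion}.

\section{Notation and main results\label{sec:notation}}

We consider $N$ particles on $L$ sites, with configurations $\eta\in\N_0^L$ and generator
\begin{equation}\label{gen}
(\Lcal H)(\eta)=\frac{1}{L-1}\sum_{x\neq y}c(\eta_x,\eta_y)\big(H(\eta^{x\to y})-H(\eta)\big)\ ,
\end{equation}
where $\eta^{x\to y}$ is obtained from $\eta$ by moving a particle from $x$ to $y$. We picture the particles on site $x$ as a stack occupying the \emph{levels} $0,\dots,\eta_x-1$, so that $c(l+1,k)$ is the rate of a jump from level $l$ to level $k$. Throughout we fix a function $g:\N\to(0,\infty)$ with $g(k)\to1$ as $k\to\infty$, and we use rates
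\begin{equation}\label{rates}
c(0,k)=0\ ,\qquad c(l+1,k)=g(l+1)\,b(l,k)\quad\mbox{for }l,k\geq0\ .
\end{equation}
The matrix $b$ has positive entries and belongs, for some $K$, to the $(K+1)^2$-dimensional space
\[
\Bcal_K:=\big\{b:\N_0^2\to\R\ :\ b(l,k)=b(l\wedge K,k\wedge K)\mbox{ for all }l,k\big\}\ .
\]
The rates $c(l+1,k)$ are thus bounded and bounded away from zero, and the process has a unique stationary distribution $\pi_{L,N}$. For $b\equiv1$ it is the zero-range process with rates $g$. Put
\[
w_k:=\prod_{j=1}^k\frac1{g(j)}\ ,\qquad \bar f^\phi_k:=\frac{w_k\phi^k}{\sum_jw_j\phi^j}\ ,\qquad R(\phi):=\sum_kk\bar f_k^\phi\ ,\qquad\rho_c:=\lim_{\phi\uparrow1}R(\phi)\ ,
\]
where $0<\phi<1$, or $\phi=1$ if $\rho_c<\infty$. Note that $\log w_k=o(k)$. If $b$ is symmetric, then so is $w_{l+1}w_k\,c(l+1,k)$. This is detailed balance, and the product measures with marginals $\bar f^\phi$ are then reversible. The choice $g\equiv1$ gives $\rho_c=\infty$, whereas $g(k)=1+a/k$ with $a>2$ gives the condensing model of \cite{evans} with $\rho_c<\infty$.

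Let $F^L_k(t)$ be the fraction of sites with $\eta_x(t)=k$. The \textbf{mean-field equation} of \cite{GJ} for the limit of $F^L(t)$ reads
\begin{equation}\label{mfe}
\frac{df_k}{dt}=J_{k-1}(f)-J_k(f)\ ,\qquad J_k(f):=\beta_k(f)f_k-\mu_{k+1}(f)f_{k+1}\ ,\qquad J_{-1}:=0\ ,
\end{equation}
with birth rates $\beta_k(f)=\sum_lc(l,k)f_l$ and death rates $\mu_k(f)=\sum_lc(k,l)f_l$. We denote by $\Pcal$ the set of probability distributions on $\N_0$ with finite mean $m_1(f)$, by $\Pcal_\rho$ those with mean $\rho$, and write $\langle f,h\rangle=\sum_kf_kh(k)$. We set
\[
G_k(f):=\sum_{j>k}f_j\ ,\qquad T_M(f):=\sum_k(k-M)_+f_k\ ,\qquad d(f,f'):=\sum_{k\geq0}|G_k(f)-G_k(f')|\ .
\]
Unless stated otherwise, $\Pcal$ carries the Wasserstein metric $d$. We have $\|f-f'\|_1\leq2d(f,f')$, each $T_M$ is $1$-Lipschitz, and a set is relatively compact if and only if $T_M\to0$ uniformly on it. Equation \eqref{mfe} generates a semiflow $S_t$ on $\Pcal$ which preserves the mean \cite[Theorem 1.3]{Sch}. Since $\frac{d}{dt}G_k=J_k$ and $\sum_k|J_k(f)-J_k(f')|\leq C\|f-f'\|_1$, it satisfies
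\begin{equation}\label{lip}
d(S_tf,S_tf')\leq e^{Ct}d(f,f')\ .
\end{equation}
Here and below $C$ is a positive constant whose value may change.

By an \emph{attractor} we mean a non-empty compact invariant set which is Lyapunov stable and attracts all points in a neighbourhood. A solution is \emph{entire} if it is defined for all $t\in\R$. For a given density $\rho$ let
\[
\Acal:=\big\{f(0)\ :\ f:\R\to\Pcal_\rho\mbox{ is an entire solution of \eqref{mfe}}\big\}\ .
\]
This set contains all stationary and periodic solutions of density $\rho$. Let $B$ be the closed unit ball in $\R^n$. A vector field $W$ on $B$ \emph{points inward} if $x\cdot W(x)<0$ for $|x|=1$. We then write $\Phi_t$ for its semiflow and $A_W$ for its global attractor, the union of all entire orbits in $B$.

\begin{thm}\label{thm:main}
Let $\rho,\epsilon>0$ and $n,r\in\N$, and let $V\in C^r(B,\R^n)$ point inward. Then there exist $K\in\N$, a bounded function $h:\N_0\to\R^n$ and a non-empty open set of positive matrices $b\in\Bcal_K$ with
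\begin{equation}\label{near}
b(l,k)<(1+\epsilon)\,b(k,l)\quad\mbox{for all }l,k\geq0\ ,
\end{equation}
for each of which there is an inward pointing field $W$ with $\|W-V\|_{C^r(B)}<\epsilon$ and the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Acal$ is an attractor in $\Pcal_\rho$, and $d(S_tf,\Acal)\to0$ for all $f\in\Pcal_\rho$, uniformly on compact sets.
\item The map $\Pi f:=\langle f,h\rangle$ is a homeomorphism from $\Acal$ onto $A_W$, and $\Pi S_t=\Phi_t\Pi$ on $\Acal$. Its inverse extends to a $C^r$ map $\Psi:B\to\ell^1$.
\item If $A$ is an attractor of $W$, then $\Psi(A)$ is an attractor in $\Pcal_\rho$.
\end{enumerate}
\end{thm}

So the long-time behaviour of every solution with density $\rho$ is described by $n$ bounded single site observables, which evolve according to $\dot x=W(x)$. The same is true for the particle system, with no upper limit on time. In the following, $L\to\infty$ always includes $N/L\to\rho$.

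\begin{thm}\label{thm:particle}
The matrices in Theorem \ref{thm:main} can be chosen such that the following also holds.
\begin{enumerate}[label=(\roman*)]
\item Let the process be stationary, or start from deterministic configurations with $F^L(0)\to f^0\in\Pcal_\rho$. For all $T,\gamma>0$ there are $a>0$ and $t_0\geq0$ such that for large $L$
\begin{equation}\label{shadow}
\sup_{t\geq t_0}\P\Big[\min_{f\in\Acal}\ \sup_{0\leq s\leq T}d\big(F^L(t+s),S_sf\big)>\gamma\Big]\leq e^{-aL}\ .
\end{equation}
One can take $t_0=0$ in the stationary case, and if $f^0\in\Acal$.
\item If $W$ has two disjoint attractors, the total variation mixing time is at least $e^{aL}$ for some $a>0$ and all large $L$.
\item The laws of $F^L$ under $\pi_{L,N}$ are tight, and every limit point is an $S_t$-invariant measure on $\Acal$. If $W$ has an attractor $A$ whose basin contains a dense subset of $A_W$, then every limit point is supported on $\Psi(A)$.
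\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
For all $\rho,\epsilon>0$, each of the following occurs, for some $K$, on a non-empty open set of positive matrices in $\Bcal_K$ satisfying \eqref{near}.
\begin{enumerate}[label=(\alph*)]
\item For a prescribed integer $q\geq2$ there are exactly $2q-1$ stationary solutions of density $\rho$, and $q$ of them are attractors. The mixing time is at least exponential in $L$.
\item There is only one stationary solution of density $\rho$, and it is unstable. There is an attracting periodic orbit, and the stationary process $(F^L(t):t\geq0)$ converges in law to this periodic solution with a uniformly distributed phase. The marginal $\pi_{L,N}[\eta_1=\cdot\,]$ converges to an element of $\Pcal_\rho$ which is not a stationary solution, and two sites are not asymptotically independent.
\item There is an attractor in $\Pcal_\rho$ with positive topological entropy.
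\end{enumerate}
\end{cor}

Replacing $b$ by its symmetric part changes each of these rates by a factor of at most $1+\epsilon$, and all of the above phenomena disappear. Indeed, for symmetric $b$ the rates \eqref{rates} satisfy the assumptions of \cite[Theorem 1.7]{Sch}, which gives
\begin{equation}\label{schlichting}
\|S_tf-\bar f^\phi\|_1\to0\quad\mbox{for all }f\in\Pcal_\rho\ ,\quad\mbox{where }R(\phi)=\rho\wedge\rho_c\ .
\end{equation}
We add the corresponding statement for the particle system, which includes $\rho>\rho_c$.

\begin{thm}\label{thm:sym}
Let $b\in\Bcal_K$ be positive and symmetric, let $\rho>0$, and let the process start from deterministic configurations with $F^L(0)\to f^0\in\Pcal_\rho$. Then
\[
\sup_{t\geq0}\E\,\|F^L(t)-S_tf^0\|_1\to0\quad\mbox{as }L\to\infty\ .
\]
\end{thm}

\section{Proof of the main result\label{sec:proof}}

We colour the levels with $n+1$ colours and make jumps between levels of equal colour fast and reversible. These jumps conserve the number of particles of each colour, so at fixed density they have an $n$-dimensional manifold of equilibria. Slow jumps between different colours produce a current on this manifold which, up to a positive factor, is a polynomial in the fugacities of the colours. We show that this polynomial can be prescribed. A centre manifold carries the resulting flow over to \eqref{mfe}, and an entropy estimate excludes all other entire solutions.

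It is enough to treat $\rho<\rho_c$, provided that $K$ can be taken arbitrarily large. To see this, let $q=\sqrt{1+\epsilon}$, and put $\tilde g(k)=g(k)/q$ for $k\leq M$ and $\tilde g(k)=g(k)$ otherwise. The weights of $\tilde g$ are $w_kq^{k\wedge M}$, so its density at fugacity $q^{-1/2}$ diverges as $M\to\infty$, and its critical density exceeds $\rho$ for large $M$. Apply the result to $\tilde g$ with $q-1$ in place of $\epsilon$ and with $K\geq M$. The resulting rates $\tilde g(l+1)\tilde b(l,k)$ are of the form \eqref{rates} and satisfy \eqref{near}, and $\tilde b\mapsto b$ is a linear isomorphism of $\Bcal_K$. From now on we fix
\[
\rho<\rho_1<\rho_2<\rho_c\ ,\qquad\bar\phi\in(0,1)\mbox{ with }R(\bar\phi)=\rho\ ,\qquad\bar f:=\bar f^{\bar\phi}\ .
\]
With unit vectors $e_k$ and $\xi_k:=e_{k+1}-e_k$, the right-hand side of \eqref{mfe} is
\begin{equation}\label{Q}
Q_b(f):=\sum_{l,k\geq0}b(l,k)\,j_{lk}(f)\,(\xi_k-\xi_l)\ ,\qquad j_{lk}(f):=g(l+1)f_{l+1}f_k\ .
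\end{equation}
This is linear in $b$, and we use it for all $b\in\Bcal_K$.

\subsection{Polynomial currents\label{sec:poly}}

\begin{lem}\label{lem:U}
There is a polynomial vector field $U$ with $\|U-V\|_{C^r(B)}<\epsilon$ and $x\cdot U(x)<0$ for all $|x|\geq1$.
\end{lem}
\begin{proof}
Take an inward pointing polynomial field $U_0$ with $\|U_0-V\|_{C^r(B)}<\epsilon$. For some $s>1$ we have $x\cdot U_0(x)<0$ on $1\leq|x|\leq s^2$. Put $U(x)=U_0(x)-(|x|/s)^{2j}x$. As $j\to\infty$ the correction vanishes in $C^r(B)$, and for large $j$ it dominates $U_0$ on $|x|\geq s^2$.
\end{proof}

Fix $m\in\N$ with $2m\geq\deg U$. For $\varphi=(\varphi_0,\dots,\varphi_n)\in(0,\infty)^{n+1}$ we write
\[
s(\varphi):=\varphi_0+\dots+\varphi_n\ ,\qquad\zeta_i:=\varphi_i/\varphi_0-1\ ,\qquad\zeta=(\zeta_1,\dots,\zeta_n)\ .
\]
The letter $p$ always denotes a polynomial map $\R^n\to\R^n$ of degree at most $2m$, and $\|p\|$ is the largest modulus of its coefficients. We use multi-indices $\alpha\in\N_0^{n+1}$.

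\begin{lem}\label{lem:polya}
There are an integer $D\geq2m$ and $p_*>0$ with the following property. If $\|p\|\leq p_*$, there are numbers $a^\pm_{i,\alpha}>0$ for $1\leq i\leq n$ and $|\alpha|=D$, such that $a^\pm_{i,\alpha}<(1+\epsilon)a^\mp_{i,\alpha}$ and
\begin{equation}\label{polya}
\sum_{|\alpha|=D}\big(a^+_{i,\alpha}\varphi_0-a^-_{i,\alpha}\varphi_i\big)\varphi^\alpha=s(\varphi)^{D-2m}\varphi_0^{2m+1}\big(p_i(\zeta)-|\zeta|^{2m}\zeta_i\big)\ .
\end{equation}
\end{lem}
\begin{proof}
Let $q=1+\epsilon$, and for $t>0$ consider the homogeneous polynomials of degree $2m$
\[
P=\Big(\sum_{j=1}^n(\varphi_j-\varphi_0)^2\Big)^m,\qquad P_i^+=P+t\,s^{2m-1}\varphi_i\ ,\qquad P_i^-=P+t\,s^{2m-1}\varphi_0\ .
\]
On the closed simplex $\{\varphi\geq0:s=1\}$ the polynomial $P$ vanishes only at the barycentre, and near this point $q\varphi_i-\varphi_0$ and $q\varphi_0-\varphi_i$ are positive. So we can fix $t$ small enough that all $qP_i^\pm-P_i^\mp$ are positive on the simplex. P\'olya's theorem \cite[Section 2.24]{HLP} states that if a homogeneous polynomial is positive on the closed simplex, then all coefficients of its product with a high enough power of $s$ are strictly positive. Choose $D$ such that this holds for all $s^{D-2m}(qP_i^\pm-P_i^\mp)$.

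The expression $\varphi_0^{2m}p_i(\zeta)$ is a homogeneous polynomial of degree $2m$ in $\varphi$. Let $a^+_{i,\alpha}$ and $a^-_{i,\alpha}$ be the coefficients of $s^{D-2m}\big(P_i^++\varphi_0^{2m}p_i(\zeta)\big)$ and $s^{D-2m}P_i^-$. The finitely many inequalities $qa^\pm_{i,\alpha}>a^\mp_{i,\alpha}$ hold for $p=0$ and therefore for small $\|p\|$. Together they give $q^2a^\pm_{i,\alpha}>a^\pm_{i,\alpha}$, so $a^\pm_{i,\alpha}>0$. Finally, \eqref{polya} follows from
$\varphi_0P_i^+-\varphi_iP_i^-=(\varphi_0-\varphi_i)P=-\varphi_0^{2m+1}|\zeta|^{2m}\zeta_i$.
\end{proof}

\subsection{Construction of the rates\label{sec:rates}}

We begin with a function that will push large occupation numbers down. Let $\Sigma_l=\sum_{j\leq l}(\rho_2-j)w_j$, which is positive for $0\leq l\leq\rho_2$ and decreasing afterwards. Since $\rho_2<\rho_c$, there is $\phi<1$ with
$(1-\phi)\sum_l\Sigma_l\phi^l=\sum_j(\rho_2-j)w_j\phi^j<0$. Hence $\psi(l):=(\Sigma_l)_+/w_l$ vanishes for all $l\geq K_0$, where $K_0$ can be any large enough integer. With $\Sigma_{-1}=0$ we have $(\Sigma_l)_+-(\Sigma_{l-1})_+\geq\Sigma_l-\Sigma_{l-1}$ for all $l\geq0$, and therefore
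\begin{equation}\label{psi}
\sum_l\psi(l)\big(f_l-g(l+1)f_{l+1}\big)=\sum_l\frac{(\Sigma_l)_+-(\Sigma_{l-1})_+}{w_l}\,f_l\geq\rho_2-m_1(f)\quad\mbox{for }f\in\Pcal\ .
\end{equation}

For a colouring $\sigma:\N_0\to\{0,\dots,n\}$ of the levels, let $u_i(k):=\#\{j<k:\sigma(j)=i\}$ be the number of particles of colour $i$ in a stack of height $k$. We write $\hat u=(u_0,\dots,u_n)$ and $u=(u_1,\dots,u_n)$.

\begin{lem}\label{lem:colour}
There are $K>K_0$, a colouring with $\sigma=0$ outside $[K_0,K)$, and $\omega\in\N_0^{n+1}$ such that for all $1\leq i\leq n$ and $|\alpha|=D$ there are levels $l=l_{i,\alpha}$ and $k=k_{i,\alpha}$ with
\[
l<k<K\ ,\qquad\sigma(l)=0\ ,\qquad\sigma(k)=i\ ,\qquad\hat u(l)+\hat u(k)=\omega+\alpha\ .
\]
\end{lem}
\begin{proof}
Number the pairs $(i,\alpha)$ by $j=1,\dots,I$. Above the first $K_0$ levels place $2I$ consecutive blocks, each of which contains every colour exactly $D+1$ times, and let $K$ be the first level above the last block. Each of the first $I$ blocks begins with colour $0$. If $(i,\alpha)$ has number $j$, let block $I+j$ begin with $\alpha_0$ levels of colour $0$, then $\alpha_1$ levels of colour $1$ and so on up to colour $n$, followed by one level $k$ of colour $i$. Let $l$ be the first level of block $I+1-j$. There are $I-j$ complete blocks below $l$ and $I+j-1$ below $k$. So the claim holds with $\omega=(2K_0,0,\dots,0)+(2I-1)(D+1)(1,\dots,1)$.
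\end{proof}

We fix this colouring and note that $u$ is bounded. The fast rates are given by the symmetric matrix
\[
b_0(l,k):=\delta_{\sigma(l),\sigma(k)}\big(1+\Lambda\psi(l)+\Lambda\psi(k)\big)\ ,\qquad\Lambda:=\frac{2+2\|g\|_\infty}{\rho_2-\rho_1}\ .
\]
For $\|p\|\leq p_*$, the slow rates are given by
\[
b_1(l,k):=\frac{a^+_{i,\alpha}}{w_lw_k}\ ,\qquad b_1(k,l):=\frac{a^-_{i,\alpha}}{w_lw_k}\qquad\mbox{for }(l,k)=(l_{i,\alpha},k_{i,\alpha})\ ,
\]
and $b_1=0$ elsewhere. This is well defined because $(l,k)$ determines $(i,\alpha)$, and $b_0,b_1\in\Bcal_K$. Up to a constant factor, the matrices of Theorem \ref{thm:main} will form a neighbourhood of
\begin{equation}\label{bstar}
b_*:=b_0+\tau(b_1+\kappa\one)\ ,
\end{equation}
where $\one$ is the matrix with all entries equal to $1$. For all $\kappa,\tau>0$ the matrix $b_*$ is positive and satisfies \eqref{near}. We choose $p$, $\kappa$ and $\tau$, in this order, in Section \ref{sec:conclusion}.

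For $\varphi\in(0,1)\times(0,\infty)^n$ define the probability distribution $f^\varphi_k:=w_k\varphi^{\hat u(k)}/Z(\varphi)$. It satisfies $j_{lk}(f^\varphi)=\varphi_{\sigma(l)}f_l^\varphi f_k^\varphi$. Since $\langle\xi_k,u_i\rangle=\delta_{\sigma(k),i}$, we obtain from \eqref{Q}
\begin{equation}\label{fast}
Q_{b_0}(f^\varphi)=0\ ,\qquad\langle Q_{b_0}(f),u\rangle=0\quad\mbox{for all }f\ .
\end{equation}
The pair $(l,k)=(l_{i,\alpha},k_{i,\alpha})$ contributes
\begin{equation}\label{pair}
b_1(l,k)j_{lk}(f^\varphi)-b_1(k,l)j_{kl}(f^\varphi)=Z(\varphi)^{-2}\varphi^{\omega+\alpha}\big(a^+_{i,\alpha}\varphi_0-a^-_{i,\alpha}\varphi_i\big)
\end{equation}
to the current from colour $0$ to colour $i$. Summing with \eqref{polya} gives
\begin{equation}\label{slow}
\langle Q_{b_1}(f^\varphi),u\rangle=\Theta\,\big(p(\zeta)-|\zeta|^{2m}\zeta\big)\ ,\qquad\Theta:=Z(\varphi)^{-2}\varphi^\omega s(\varphi)^{D-2m}\varphi_0^{2m+1}>0\ .
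\end{equation}
The factor $\Theta$ is the same for all colours and does not depend on $p$.

\subsection{Tail bounds and compactness\label{sec:tails}}

Call $b\in\Bcal_K$ \emph{admissible} if $b_0<b<b_0+\one$ entrywise. For $k\geq K$ we have $\beta_k(f)=\beta(f)$ and $\mu_{k+1}(f)=g(k+1)\mu(f)$, where
\[
\beta(f):=\sum_lb(l,K)g(l+1)f_{l+1}\ ,\qquad\mu(f):=\sum_lb(K,l)f_l\ .
\]
For admissible $b$, both $b(l,K)$ and $b(K,l)$ lie between $\Lambda\psi(l)$ and $\Lambda\psi(l)+2$. So \eqref{psi} and the choice of $\Lambda$ give
\begin{equation}\label{drift}
\beta(f)+2\leq\mu(f)\leq C_0:=2+\Lambda\|\psi\|_\infty\quad\mbox{for all }f\in\Pcal\mbox{ with }m_1(f)\leq\rho_1\ .
\end{equation}

We will compare with reflected random walks. Let $(\mathsf Z_s)$ be a continuous-time nearest neighbour walk on $\mathbb Z$ with negative drift and $\mathsf Z_0=0$, and let $K'\geq K$. The walk reflected at $K'$ and started at $k\vee K'$ is
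\begin{equation}\label{refl}
Y^k_s=K'+\max\Big\{(k-K')_++\mathsf Z_s\ ,\ \mathsf Z_s-\min_{s'\leq s}\mathsf Z_{s'}\Big\}\ .
\end{equation}
We have $Y^k_s\leq k+Y^0_s$, and $Y^0_s$ is stochastically dominated by a variable $Y_\infty$ with the stationary law of the reflected walk, which is geometric.

\begin{lem}\label{lem:tail}
For $0<\theta<\theta'<1$ there is a random variable $Y_\infty$ with $\P[Y_\infty\geq k]\leq C(\theta')^k$ such that the following holds for all admissible $b$. If a solution $f(t)\in\Pcal_\rho$ satisfies $\beta(f(t))\leq\theta\mu(f(t))$ at all times, then
\begin{equation}\label{ui}
T_{2M}(f(t))\leq T_M(f(0))+\E(Y_\infty-M)_+\quad\mbox{for all }t,M\geq0\ .
\end{equation}
If in addition the solution is entire, then $f(t)$ is stochastically dominated by $Y_\infty$ for all $t$.
\end{lem}
\begin{proof}
Choose $K'\geq K$ with $g(k)\geq\theta/\theta'$ for $k>K'$, and let $\mathsf Z$ jump up at rate $\theta$ and down at rate $\theta/\theta'$. Then $\P[Y_\infty\geq k]=(\theta')^{k-K'}$ for $k\geq K'$. The solution is the law of a birth death chain with bounded rates $\beta_k(f(t))$ and $\mu_k(f(t))$. In the clock $s=\int\mu(f(t))\,dt$, this chain has birth rate at most $\theta$ at $k\geq K'$ and death rate at least $\theta/\theta'$ at $k>K'$. Under the usual monotone coupling, the chain started at $k$ therefore stays below $Y^k$. This gives \eqref{ui}, since $(k+y-2M)_+\leq(k-M)_++(y-M)_+$.

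For an entire solution start the coupling at time $t-T$, and use $Y_s^k\leq\max\{K'+k+\mathsf Z_s,Y_s^0\}$. The laws $f(t-T)$ have mean $\rho$ and are thus tight. Since $s\geq2T$ by \eqref{drift} and $\mathsf Z_s\to-\infty$, the claim follows as $T\to\infty$.
\end{proof}

By \eqref{drift} the lemma always applies with $\theta=1-2/C_0$. Fix a corresponding $Y_\infty$, and let $\Ccal$ be the set of $f\in\Pcal_\rho$ stochastically dominated by it. This set is compact, does not depend on $b$, has uniformly geometric tails and contains $\Acal$.

\begin{prop}\label{prop:attr}
For every admissible $b$, part (i) of Theorem \ref{thm:main} holds, and there is $C_1=C_1(b)$ with
\begin{equation}\label{lower}
f_k\geq e^{-C_1(k+1)^2}\quad\mbox{for all }f\in\Acal\mbox{ and }k\geq0\ .
\end{equation}
\end{prop}
\begin{proof}
Let $(f^j)$ be a relatively compact sequence in $\Pcal_\rho$ and $t_j\to\infty$. By \eqref{ui} the functions $t\mapsto S_{t_j+t}f^j$ take values in a compact set, and they are uniformly Lipschitz. A subsequence converges locally uniformly, and by \eqref{lip} the limit is an entire solution in $\Pcal_\rho$. So all limit points of $S_{t_j}f^j$ belong to $\Acal$. This shows that $\Acal$ is non-empty and attracts compact sets. Applied to $f^j\in\Acal\subset\Ccal$, it shows that the invariant set $\Acal$ is closed. If $d(f^j,\Acal)\to0$, then $d(S_{t_j}f^j,\Acal)\to0$ for $t_j\to\infty$ by the above, and for bounded $t_j$ by \eqref{lip}. This is Lyapunov stability.

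On the compact set $\Ccal$ the quantity $1-f_0$ is bounded away from zero. Along entire solutions all rates $\beta_k$ and $\mu_{k+1}$ therefore lie in some interval $[1/C,C]$. At time $-1$ some state $j\leq2\rho$ has probability at least $1/(4\rho+2)$. From there the chain moves straight to $k$ in unit time with probability at least $e^{-2C}C^{-|k-j|}/|k-j|!$, which gives \eqref{lower}.
\end{proof}

\subsection{Reduction to a centre manifold\label{sec:centre}}

Let $X$ be the Hilbert space of real sequences with $\|v\|_X^2=\sum_kv_k^2/\bar f_k<\infty$. Since $\bar f_{k+1}/\bar f_k\to\bar\phi\in(0,1)$, shifts are bounded on $X$ and $\sum_k(1+k)|v_k|\leq C\|v\|_X$. Thus $Q_b$ is a bounded quadratic map from $X$ into the closed subspace $X_0=\{v:\sum_kv_k=\sum_kkv_k=0\}$, and \eqref{mfe} is a smooth differential equation on $\bar f+X_0$ with parameter $b\in\Bcal_K$.

For $1\leq i\leq n$ let $\tilde u_i$ be the projection of $u_i$ in $L^2(\bar f)$ onto the orthogonal complement of the functions $1$ and $k$. All colours occur, so $1,k,u_1,\dots,u_n$ are linearly independent and the matrix $\Gamma_{ij}:=\langle\bar f,\tilde u_i\tilde u_j\rangle$ is positive definite. Let $E\subset X_0$ be spanned by the pointwise products $\bar f\tilde u_i$. Its orthogonal complement in $X_0$ is $E^\perp=\{v\in X_0:\langle v,u\rangle=0\}$. Hence
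\[
y(f):=\Gamma^{-1}\langle f-\bar f,u\rangle\in\R^n
\]
is the coordinate vector of the orthogonal projection of $f-\bar f\in X_0$ onto $E$.

\begin{lem}\label{lem:gap}
The linearization $Q_{b_0}'(\bar f)$ is self-adjoint on $X_0$ and vanishes on $E$. On $E^\perp$ it is bounded above by a negative constant.
\end{lem}
\begin{proof}
Write $v=\bar f\chi$, $v'=\bar f\chi'$ and $\nabla\chi_k=\chi_{k+1}-\chi_k$. From $j_{lk}(\bar f)=\bar\phi\bar f_l\bar f_k$ and the symmetry of $b_0$ we get
\[
-\big(v',Q_{b_0}'(\bar f)v\big)_X=\bar\phi\sum_{l<k}b_0(l,k)\bar f_l\bar f_k\,(\nabla\chi_k-\nabla\chi_l)(\nabla\chi'_k-\nabla\chi'_l)\ .
\]
This is symmetric, and it vanishes for $v\in E$ since then $\nabla\chi_k$ depends only on $\sigma(k)$. For general $v$, let $t_i$ be the $\bar f$-average of $\nabla\chi$ over the levels of colour $i$, and put $\tilde\chi=\chi-\chi_0-\sum_{i=0}^nt_iu_i$. Since $b_0\geq1$ on pairs of equal colour,
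\[
-\big(v,Q_{b_0}'(\bar f)v\big)_X\geq\frac1C\sum_k\bar f_k\big(\nabla\chi_k-t_{\sigma(k)}\big)^2=\frac1C\sum_k\bar f_k(\nabla\tilde\chi_k)^2\ .
\]
There is $\theta<1$ with $\bar f_k\leq C\theta^{2(k-j)}\bar f_j$ for $k\geq j$. As $\tilde\chi_0=0$, this gives
$\bar f_k^{1/2}|\tilde\chi_k|\leq C\sum_{j<k}\theta^{k-j}\bar f_j^{1/2}|\nabla\tilde\chi_j|$, and by Young's inequality $\sum_k\bar f_k\tilde\chi_k^2\leq C\sum_k\bar f_k(\nabla\tilde\chi_k)^2$. If $v\in E^\perp$, then $\chi$ is orthogonal in $L^2(\bar f)$ to $1,u_0,\dots,u_n$, because $u_0+\dots+u_n=k$. So $\|v\|_X^2\leq\sum_k\bar f_k\tilde\chi_k^2$.
\end{proof}

We have $f_k^\varphi\propto w_k\varphi_0^k\prod_{i\geq1}(1+\zeta_i)^{u_i(k)}$, and for fixed $\zeta$ the mean has positive derivative in $\varphi_0$. So at most one of these distributions lies in $\Pcal_\rho$, and we call it $f[\zeta]$. By the implicit function theorem it exists for small $\zeta$, with $f[0]=\bar f$. It is a smooth function of $\zeta$ with values in $X$, since $\varphi_0^2<\bar\phi$ for $\varphi_0$ near $\bar\phi$. Its derivative in $\zeta_i$ at $0$ lies in $X_0$ and equals $\bar f$ times the sum of $u_i$ and an affine function of $k$, so it is $\bar f\tilde u_i$. Therefore $\zeta\mapsto y(f[\zeta])$ has a smooth local inverse $\zeta(y)=y+O(|y|^2)$.

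By Lemma \ref{lem:gap}, the centre manifold theorem with parameters \cite[Chapter 2, Theorem 3.3]{HI} applies at $(\bar f,b_0)$. It provides a neighbourhood $O$ of $\bar f$ in $\bar f+X_0$, a number $r_0>0$ and a $C^r$ map $(y,b)\mapsto\hat\Psi(y,b)\in O$, defined for $|y|\leq r_0$ and $\|b-b_0\|_\infty\leq r_0$, with $\hat\Psi(0,b_0)=\bar f$, $y(\hat\Psi(y,b))=y$ and the following properties.
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em]
\item The vector field $Q_b$ is tangent to the image of $\hat\Psi(\cdot,b)$.
\item Every solution which stays in $O\cap\{|y|\leq r_0\}$ for all $t\in\R$ lies in this image.
\end{enumerate}
After decreasing $r_0$ we also have, on the whole domain of $\hat\Psi$:
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em,start=3]
\item $\hat\Psi(y,b_0)=f[\zeta(y)]$, with $|y|/2\leq|\zeta(y)|\leq2|y|$ and $y\cdot\Gamma^{-1}\zeta(y)\geq|y|^2/C$.
\item The rates $\beta_k$ and $\mu_{k+1}$ evaluated at $\hat\Psi(y,b)$ lie in $[1/C,C]$ for all $k\geq0$.
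\end{enumerate}
The identity in (M3) is (M2) applied to the equilibria \eqref{fast}. For (M4), note that there are only finitely many different functionals $\beta_k$ and $\mu_{k+1}/g(k+1)$, and that they are positive at $(\bar f,b_0)$. By (M1) and \eqref{fast}, the flow on the manifold is given by
\begin{equation}\label{reduced}
\dot y=\Gamma^{-1}\big\langle Q_{b-b_0}(\hat\Psi(y,b)),u\big\rangle\ .
\end{equation}

The relative entropy $\Ecal(f):=\sum_kf_k\log(f_k/\bar f_k)$ is continuous on $\Ccal$, by dominated convergence. It tells us when (M2) can be used.

\begin{lem}\label{lem:local}
There is $\gamma_0\in(0,r_0)$ such that for admissible $b$ with $\|b-b_0\|_\infty\leq\gamma_0$, every entire solution in $\Pcal_\rho$ with $\sup_t\Ecal(f(t))\leq\gamma_0$ lies in the image of $\hat\Psi(\cdot,b)$.
\end{lem}
\begin{proof}
Fix $\bar\phi<\theta<\theta'<\bar\phi^{1/2}$. For $b=b_0$ we have $\beta(\bar f)=\bar\phi\mu(\bar f)>0$, and $\|f(t)-\bar f\|_1^2\leq2\gamma_0$ by Pinsker's inequality. So for small $\gamma_0$ we have $\beta\leq\theta\mu$ along the solution, and Lemma \ref{lem:tail} gives $f_k(t)\leq C(\theta')^k$, with $C$ independent of $\gamma_0$ and $b$. Since $\sum_k(\theta')^{2k}/\bar f_k<\infty$, convergence in $\ell^1$ of such sequences implies convergence in $X$. Hence $f(t)$ is continuous in $X$, and therefore a solution in $X$. For small enough $\gamma_0$ it stays in $O\cap\{|y|\leq r_0\}$.
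\end{proof}

None of $K$, $b_0$, $\Ccal$, $\Gamma$, $\hat\Psi$, $r_0$ and $\gamma_0$ depends on $p$, $\kappa$ or $\tau$.

\subsection{Entropy dissipation\label{sec:entropy}}

The entropy cannot be a Lyapunov function for all the systems we construct. We show that it still decreases outside a small neighbourhood of $\bar f$.

\begin{prop}\label{prop:entropy}
There is $p_{**}\in(0,p_*]$ such that for $\|p\|\leq p_{**}$, every $\kappa>0$ and all $\tau>0$ small enough depending on $p$ and $\kappa$, the matrix $b_*$ has a neighbourhood in $\Bcal_K$ on which $\sup_{f\in\Acal}\Ecal(f)\leq\gamma_0$.
\end{prop}
\begin{proof}
For a non-negative $b\in\Bcal_K$ with symmetric support and $f\in\Ccal$ define
\[
\Dcal_b(f):=\sum_{l<k:\ b(l,k)>0}\big(b(l,k)j_{lk}-b(k,l)j_{kl}\big)\log\frac{j_{lk}}{j_{kl}}\ ,
\]
where a term is $0$ if $j_{lk}=j_{kl}=0$, and $+\infty$ if exactly one of the two vanishes. A term can only be negative if $j_{lk}/j_{kl}$ lies between $1$ and $b(k,l)/b(l,k)$. So it is bounded below by $-C(j_{lk}+j_{kl})$, and it is lower semicontinuous. Since $\sum_{l\neq k}j_{lk}$ is bounded and continuous, $\Dcal_b$ is bounded below and lower semicontinuous on $\Ccal$. It is additive and positively homogeneous in $b$, and non-negative for symmetric $b$. If $b$ is admissible, then by \eqref{Q} entire solutions in $\Pcal_\rho$ satisfy
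\begin{equation}\label{diss}
\frac{d}{dt}\Ecal(f(t))=-\Dcal_b(f(t))\ .
\end{equation}
Termwise differentiation and rearrangement are justified by the geometric tails in $\Ccal$ and \eqref{lower}.

Let $\Ccal':=\{f\in\Ccal:\Ecal(f)\geq\gamma_0\}$, which is compact. We claim that for small $\|p\|$ and all $\kappa>0$
\begin{equation}\label{claim}
\Dcal_{b_1}(f)+\kappa\Dcal_\one(f)>0\quad\mbox{for all }f\in\Ccal'\mbox{ with }\Dcal_{b_0}(f)=0\ .
\end{equation}
Suppose first that $f$ has a vanishing entry, and take $k$ such that exactly one of $f_k$ and $f_{k+1}$ is zero. If $f_{k+1}=0$, choose $l$ with $f_{l+1}>0$, which is possible as $\rho>0$. If $f_k=0$, choose $l=k+1$. In both cases exactly one of $j_{lk}$ and $j_{kl}$ vanishes, and $\Dcal_\one(f)=\infty$.

If $f$ is positive, then $\Dcal_{b_0}(f)=0$ means that $g(k+1)f_{k+1}/f_k=\varphi_{\sigma(k)}$ for some $\varphi$, and $\varphi_0<1$ because $f$ has a geometric tail. So $f=f[\zeta]$ for some $\zeta\in(-1,\infty)^n$. Since $\Ecal(f[\zeta])\to0$ as $\zeta\to0$, we have $|\zeta|\geq1/C$, with $C$ independent of $f$ and $p$. By \eqref{pair} and \eqref{polya},
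\[
\Dcal_{b_1}(f)=\Theta\sum_{i=1}^n\log(1+\zeta_i)\big(|\zeta|^{2m}\zeta_i-p_i(\zeta)\big)\ .
\]
The number $\ell=\max_i|\log(1+\zeta_i)|$ is bounded away from zero, and hence so is $|\zeta_i|$ at a maximizing index. All products $\zeta_i\log(1+\zeta_i)$ are non-negative, and $|p_i(\zeta)|\leq C\|p\|\,|\zeta|^{2m}$. Therefore
\[
\Dcal_{b_1}(f)\geq\Theta\,\ell\,|\zeta|^{2m}\big(1/C-C\|p\|\big)\ ,
\]
which proves \eqref{claim} for $\|p\|\leq p_{**}$ with a suitable $p_{**}$.

The set of $f\in\Ccal'$ with $\Dcal_{b_1}+\kappa\Dcal_\one\leq0$ is compact. By \eqref{claim} and lower semicontinuity, $\Dcal_{b_0}$ is bounded away from zero on it. So for small $\tau$ the function $\Dcal_{b_*}=\Dcal_{b_0}+\tau(\Dcal_{b_1}+\kappa\Dcal_\one)$ is positive on all of $\Ccal'$, and thus bounded away from zero there. For small $\tau$ the matrix $b_*$ is also admissible. A matrix $b$ close to $b_*$ can be written as $(1-s)b_*+sb'$ with small $s>0$ and $b_*/2\leq b'\leq2b_*$, and $\Dcal_{b'}$ is bounded below uniformly in such $b'$. Hence $\Dcal_b$ is bounded away from zero on $\Ccal'$ as well. By \eqref{diss}, along an entire solution with $\Ecal(f(0))>\gamma_0$ the entropy would grow at least linearly as $t\to-\infty$. This is impossible since $\Ecal$ is bounded on $\Ccal$.
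\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\label{sec:conclusion}}

\emph{Choice of parameters.} Fix $\nu>0$ so small that $U_\nu(x):=U(x)-\nu|x|^{2m}\Gamma^{-1}x$ satisfies $\|U_\nu-V\|_{C^r(B)}<\epsilon$. Since $\Gamma$ is positive definite, $x\cdot U_\nu(x)<0$ for all $|x|\geq1$. For $0<\delta<r_0$ put
\[
p(\zeta):=\nu^{-1}\delta^{2m+1}\,\Gamma\,U(\zeta/\delta)\ .
\]
Then $\|p\|=O(\delta)$ because $\deg U\leq2m$, so $\|p\|\leq p_{**}$ for small $\delta$. Write $\Theta(y)$ for the value of $\Theta$ at $f[\zeta(y)]$. By \eqref{slow} and (M3), we have for $|x|\leq r_0/\delta$
\[
W_\delta(x):=\frac{\nu}{\delta^{2m+1}\Theta(0)}\,\Gamma^{-1}\big\langle Q_{b_1}(\hat\Psi(\delta x,b_0)),u\big\rangle=\frac{\Theta(\delta x)}{\Theta(0)}\,U_\nu\big(\zeta(\delta x)/\delta\big)\ .
\]
As $\delta\to0$ this converges to $U_\nu$ in $C^r$ on bounded sets. For $1\leq|x|\leq r_0/\delta$, (M3) also gives
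\[
x\cdot U_\nu\big(\zeta(\delta x)/\delta\big)\leq C|x|^{2m+1}-\nu|x|^{2m+2}/C\ ,
\]
which is negative outside a ball that does not depend on $\delta$. So we can fix $\delta$ such that
\begin{equation}\label{good}
\|W_\delta-V\|_{C^r(B)}<\epsilon\qquad\mbox{and}\qquad x\cdot W_\delta(x)<0\quad\mbox{for }1\leq|x|\leq r_0/\delta\ .
\end{equation}
Let $h:=\delta^{-1}\Gamma^{-1}\big(u-\langle\bar f,u\rangle\big)$, so that $\Pi f=y(f)/\delta$, and let $\lambda:=\nu/(\tau\delta^{2m}\Theta(0))$. Replacing $b$ by $\lambda b$ only speeds up time, and in the variable $x=y/\delta$ it turns \eqref{reduced} into
\[
\dot x=W(x):=\lambda\delta^{-1}\Gamma^{-1}\big\langle Q_{b-b_0}(\hat\Psi(\delta x,b)),u\big\rangle\ .
\]
In the $C^r$ norm on $\{|x|\leq r_0/\delta\}$ the field $W$ depends continuously on $b$, and for $b=b_*$ it converges to $W_\delta$ as $(\kappa,\tau)\to(0,0)$. We fix a small $\kappa$, then a small $\tau$, and then a small open neighbourhood of $b_*$. For all $b$ in this neighbourhood, $W$ satisfies \eqref{good}, $b$ is admissible and satisfies \eqref{near}, and Lemma \ref{lem:local} and Proposition \ref{prop:entropy} apply. The open set of the theorem consists of the corresponding matrices $\lambda b$, and we put $\Psi(x):=\hat\Psi(\delta x,b)$. Part (i) is Proposition \ref{prop:attr}.

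\medskip\noindent
\emph{Proof of (ii).} Let $f$ be an entire solution in $\Pcal_\rho$. By Proposition \ref{prop:entropy} and Lemma \ref{lem:local} we have $f(t)=\Psi(x(t))$, where $x(t)=\Pi f(t)$ is an entire solution of $\dot x=W(x)$ with $|x(t)|\leq r_0/\delta$. If $|x(t)|\geq1$ at some time, then by \eqref{good} $|x|^2$ would grow at least linearly backward in time. So $x(t)\in A_W$.

Conversely, let $x(t)$ be an entire solution in $B$. By (M1), $f(t)=\Psi(x(t))$ is a bounded entire solution in $\bar f+X_0$, and it remains to show that it is non-negative. By (M4) it solves the forward equation of a birth death chain with time-dependent rates in $[1/C,C]$. So $f(t+1)=f(t)P_t$ with stochastic matrices $P_t$, and $\kappa_M:=\inf_t\min_{k\leq M}P_t(k,0)>0$ for every $M$. Write $f=f^+-f^-$ for the positive and negative parts, and $z(t)=\|f^-(t)\|_1$. Then
\[
z(t+1)\leq z(t)-\min\big\{(f^+(t)P_t)_0\,,\ (f^-(t)P_t)_0\big\}\ .
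\]
Suppose that $z(0)>0$. At negative integer times we then have $z(t)\geq z(0)$ and $\|f^+(t)\|_1=1+z(t)$. Since $\sum_kk|f_k(t)|$ is bounded, there is $M$ such that at these times both $f^+$ and $f^-$ have mass at least $z(0)/2$ on $[0,M]$. Hence $z(-j)\geq j\kappa_Mz(0)/2$ for all $j\in\N$, which contradicts boundedness. So $\Psi(A_W)=\Acal$, and $\Pi$ is a continuous bijection between compact sets which conjugates the flows.

\medskip\noindent
\emph{Proof of (iii).} Let $A^\varrho$ be the closed $\varrho$-neighbourhood of the attractor $A$. For small $\varrho>0$ the set $A^{2\varrho}$ is a compact subset of its basin, so $\Phi_T(A^{2\varrho})\subset A^{\varrho/2}$ for all large $T$. Since $\Pi$ is Lipschitz, there is $\gamma>0$ such that for such $T$, all $f,f'\in\Pcal$ and all $\hat f\in\Acal$
\begin{equation}\label{trap}
d(f,\hat f)\leq\gamma\ ,\quad d(f',S_T\hat f)\leq\gamma\ ,\quad\Pi f\in A^\varrho\qquad\Longrightarrow\qquad\Pi f'\in A^\varrho\ .
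\end{equation}
By (i), a solution in $\Pcal_\rho$ which starts close enough to $\Psi(A)$ stays as close to $\Acal$ as we wish. By \eqref{lip} and \eqref{trap} it satisfies $\Pi f(jT)\in A^\varrho$ for all $j\in\N_0$, and at all times it is close to $\Psi\big(\bigcup_{s\geq0}\Phi_s(A^{2\varrho}\cap A_W)\big)$. This set shrinks to $\Psi(A)$ as $\varrho\to0$, so $\Psi(A)$ is Lyapunov stable. The $\omega$-limit set of such a solution is closed and invariant and contains a point of $\Psi(A^\varrho\cap A_W)$. It therefore meets $\Psi(A)$, and by stability the solution converges to $\Psi(A)$. \qed

\section{Properties of the particle system\label{sec:particle}}

\subsection{Concentration estimates}

The empirical measure $F^L$ is itself a Markov chain. A jump from level $l$ to level $k$ changes it by $(\xi_k-\xi_l)/L$ and occurs at rate
\begin{equation}\label{jumprate}
\frac{L^2}{L-1}\,c(l+1,k)\,F^L_{l+1}\big(F^L_k-\delta_{k,l+1}/L\big)\ .
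\end{equation}
We need a version of the law of large numbers of \cite{GJ} that is uniform in the initial configuration.

\begin{lem}\label{lem:lln}
Let the rates be bounded and $T,\gamma>0$. There is $a>0$ such that for large $L$ and all initial configurations with $N\leq(\rho+1)L$
\[
\P\Big[\sup_{t\leq T}d\big(F^L(t),S_tF^L(0)\big)>\gamma\Big]\leq e^{-aL}\ .
\]
\end{lem}
\begin{proof}
Let $I_k(t)=G_k(F^L(t))-G_k(F^L(0))-\int_0^tJ_k(F^L(s))\,ds$. By Gronwall's lemma it suffices to bound $\sup_{t\leq T}\sum_k|I_k(t)|$ by $\gamma'=\gamma e^{-CT}$. Jumps which change some $G_k$ with $k\geq M$ involve a site with at least $M$ particles. They have total rate at most $CL/M$, and each changes $(G_k)_{k\geq0}$ by at most $2/L$ in $\ell^1$. Also $\sum_{k\geq M}|J_k|\leq C/M$. For large fixed $M$, a Poisson tail bound thus gives $\sup_{t\leq T}\sum_{k\geq M}|I_k(t)|\leq\gamma'/2$ outside an event of exponentially small probability. By \eqref{jumprate}, each $I_k$ with $k<M$ differs by $O(1/L)$ from a martingale with jumps of size $1/L$ occurring at rate at most $CL$. The exponential martingale inequality bounds it by $\gamma'/(2M)$, again outside an event of exponentially small probability.
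\end{proof}

The next estimate prevents the formation of a condensate at any time.

\begin{lem}\label{lem:ptail}
Let $b$ be admissible. There are $\vartheta>0$ and $\epsilon_M\to0$ such that for all $t,M\geq0$ and all initial configurations with $N\leq\rho_1(L-1)$
\[
\E\exp\big(\vartheta L\,T_{2M}(F^L(t))\big)\leq\exp\big(\vartheta L\,(T_M(F^L(0))+\epsilon_M)\big)\ .
\]
\end{lem}
\begin{proof}
Choose $K'\geq K$ with $C_0|g(k)-1|\leq1$ for $k>K'$. A site with $k$ particles gains and loses a particle at rates $\beta_k$ and $\mu_k$, evaluated at the empirical measure of the other sites. By \eqref{drift}, $\beta_k\leq C_0$ for $k\geq K'$ and $\mu_k\geq\beta_k+1$ for $k>K'$. Let $Y^k$ be the reflected walk \eqref{refl} with upward rate $C_0$, downward rate $C_0+1$ and generator $\Lcal^Y$, and take $\vartheta>0$ with $\E e^{\vartheta Y_\infty}<\infty$. For $s\leq t$ put
\[
H_s(k):=\E\exp\big(\vartheta(Y^k_{t-s}-2M)_+\big)\ .
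\]
By \eqref{refl} this is non-decreasing and convex in $k$, and constant for $k\leq K'$. It follows that
\begin{equation}\label{single}
\beta_k\nabla H_s(k)-\mu_k\nabla H_s(k-1)\leq(\Lcal^YH_s)(k\vee K')=-\partial_sH_s(k)\ .
\end{equation}
Indeed, for $k>K'$ the left side is at most $\beta_k\big(\nabla H_s(k)-\nabla H_s(k-1)\big)-\nabla H_s(k-1)$, where we may replace $\beta_k$ by $C_0$. For $k\leq K'$ it is at most $C_0\nabla H_s(K')$.

A jump multiplies $\prod_xH_s(\eta_x)$ by a factor $v\leq1$ from the departure site and a factor $v'\geq1$ from the target site, and $vv'-1\leq(v-1)+(v'-1)$. Together with \eqref{single}, this shows that $\prod_xH_s(\eta_x(s))$ is a supermartingale. Its value at $s=t$ is $\exp(\vartheta LT_{2M}(F^L(t)))$, and $H_0(k)\leq e^{\vartheta((k-M)_++\epsilon_M)}$ with $\epsilon_M:=\vartheta^{-1}\log\E e^{\vartheta(Y_\infty-M)_+}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:particle}}

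We use the matrices $\lambda b$ of Section \ref{sec:conclusion}, to which Lemma \ref{lem:ptail} applies after a time change. Every $f^0\in\Pcal_\rho$ is a limit of empirical measures with exactly $N$ particles, since adding or removing a particle moves $F^L$ by $1/L$.

\medskip\noindent
\emph{(i)} Consider first $F^L(0)\to f^0$, and define the decreasing closed sets
\[
\Ncal_j:=\big\{f\in\Pcal:\ |m_1(f)-\rho|\leq1/j\ ,\ \ T_{2M}(f)\leq T_M(f^0)+\epsilon_M+1/j\ \mbox{ for }M\leq j\big\}\ .
\]
Their intersection $\Ncal$ is a compact subset of $\Pcal_\rho$. Any sequence $f^j\in\Ncal_j$ is relatively compact with limit points in $\Ncal$, so $\sup_{f\in\Ncal_j}d(f,\Ncal)\to0$. Let $\gamma'>0$. By Theorem \ref{thm:main}(i) there is $t_0$ such that $S_{t_0}\Ncal$ lies within distance $\gamma'$ of $\Acal$, and by \eqref{lip} there is $j$ such that $S_{t_0}\Ncal_j$ lies within distance $2\gamma'$. By Lemma \ref{lem:ptail} and Markov's inequality, $\P[F^L(t-t_0)\notin\Ncal_j]$ is exponentially small, uniformly in $t\geq t_0$. Now apply Lemma \ref{lem:lln} on $[t-t_0,t+T]$. Outside an event of exponentially small probability there is $f\in\Acal$ with $d(F^L(t+s),S_sf)\leq\gamma'+2e^{CT}\gamma'$ for all $s\leq T$, which gives \eqref{shadow}.

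If $f^0\in\Acal$, the times $t\leq t_0$ are covered by Lemma \ref{lem:lln} and \eqref{lip}. The stationary case follows by letting $t\to\infty$ at fixed $L$, since the law of $\eta(t)$ converges to $\pi_{L,N}$.

\medskip\noindent
\emph{(ii)} Choose $\varrho$, $T$ and $\gamma$ such that \eqref{trap} holds for both attractors $A_1,A_2$ and $A_1^\varrho\cap A_2^\varrho=\emptyset$. Start the process with $F^L(0)\to f^0\in\Psi(A_i)$. By \eqref{shadow}, \eqref{trap} and a union bound, $\P[\Pi F^L(jT)\notin A_i^\varrho]\leq je^{-aL}$. For $j=\lfloor e^{aL/2}\rfloor$ the total variation distance at time $jT$ between the processes with $i=1$ and $i=2$ therefore tends to $1$.

\medskip\noindent
\emph{(iii)} Under $\pi_{L,N}$ the distance from $F^L$ to the compact set $\Acal$ vanishes in probability by (i). This gives tightness and limit points supported on $\Acal$, and these are invariant by Lemma \ref{lem:lln} and \eqref{lip}. For the last claim let $f^*\in\Acal\setminus\Psi(A)$. We show that the stationary probability of some ball around $f^*$ tends to zero. As in \cite{FW}, we compare the cost of leaving the attractor with the cost of reaching it.

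Choose $\varrho$, $T$ and $\gamma$ as in \eqref{trap} with $\Pi f^*\notin A^\varrho$, and let $a$ be the corresponding constant in \eqref{shadow}. For the stationary process and all $j\in\N$,
\begin{equation}\label{flux}
\P\big[\Pi F^L(0)\notin A^\varrho,\ \Pi F^L(jT)\in A^\varrho\big]=\P\big[\Pi F^L(0)\in A^\varrho,\ \Pi F^L(jT)\notin A^\varrho\big]\leq je^{-aL}\ .
\end{equation}
The basin of $\Psi(A)$ is open in $\Pcal_\rho$, and by assumption it contains points $f'\in\Acal$ arbitrarily close to $f^*$. Since $\Acal$ has uniformly geometric tails, we can make
$\Delta:=\sum_k(k+1)^3|f'_k-f^*_k|$
as small as we like. Define $\tilde f_k=f'_k$ for $2\leq k\leq M$ and $\tilde f_k=f^*_k$ for $k>M$, and choose $\tilde f_0,\tilde f_1$ so that $\tilde f$ has total mass $1$ and mean $\rho$. For large $M$ the sequence $\tilde f$ lies in the basin, and $\tilde f_k\geq\frac12e^{-C_1(k+1)^2}$ by \eqref{lower}. Since $G_i(\xi_k)=\delta_{i,k}$,
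\[
\tilde f-f^*=\sum_{k=1}^{M-1}\Delta_k(\xi_k-\xi_0)\ ,\qquad\Delta_k:=\sum_{k<i\leq M}(f'_i-f^*_i)\ ,\qquad\sum_k(k+1)^2|\Delta_k|\leq\Delta\ .
\]

Start from any configuration with $d(F^L,f^*)\leq\gamma'$, where $\gamma'$ is small depending on $f'$ and $M$. We prescribe the first jumps: for each $1\leq k<M$ there are $\lfloor L|\Delta_k|\rfloor$ jumps from level $0$ to level $k$ if $\Delta_k>0$, and in the opposite direction otherwise. We interlace them so that the displacement of $F^L$ stays within $O(1/L)$ of the segment from $0$ to $\tilde f-f^*$. Along the way $F^L_k\geq\frac14e^{-C_1(k+1)^2}$ for all $k\leq M$, and the total jump rate lies between $L/C$ and $CL$. By \eqref{jumprate}, a prescribed jump between levels $0$ and $k$ is the next one with probability at least $e^{-C(k+1)^2}$, for large $L$. These constants $C$ do not depend on $f'$ or $M$. The whole sequence thus has probability at least $e^{-C\Delta L}$, and its conditional mean duration is at most $C\Delta$. We choose $f'$ such that $C\Delta\leq\min\{a,T\}/2$. Then with probability at least $\frac12e^{-aL/2}$ the process comes within distance $2\gamma'$ of $\tilde f$ by time $T$.

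Fix $j$ such that $\Pi S_t\tilde f\in A^{\varrho/2}$ for all $t\geq(j-1)T$. If $\gamma'$ is small enough, the strong Markov property, Lemma \ref{lem:lln} and \eqref{lip} show that then $\Pi F^L(jT)\in A^\varrho$ with conditional probability at least $1/2$. For small $\gamma'$ we also have $\Pi F^L(0)\notin A^\varrho$. Comparison with \eqref{flux} gives
\[
\pi_{L,N}\big[d(F^L,f^*)\leq\gamma'\big]\leq4j\,e^{-aL/2}\to0\ ,
\]
so $f^*$ is not in the support of any limit point. \qed

\subsection{Proof of Theorem \ref{thm:sym}}

We use that relative entropy decreases along a Markov chain, and that for large $L$ it is given by the free energy (cf.\ \cite{BDFR,HLS}). In this subsection $\bar f=\bar f^\phi$ is the limit in \eqref{schlichting}, and $\Ecal$ is the entropy relative to it. Since $\log w_k=o(k)$, the free energy $\Hcal(f):=\sum_kf_k\log(f_k/w_k)$ converges uniformly on $\{m_1\leq\rho+1\}$, and is bounded and $\ell^1$-continuous there. We have
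\[
\Hcal(F^L(t))-\Hcal(\bar f)=\Ecal(F^L(t))+\big(N/L-m_1(\bar f)\big)\log\phi\ ,
\]
and the last term tends to zero because either $m_1(\bar f)=\rho$ or $\phi=1$.

The number of states of the chain $F^L$ is at most the number of partitions of $N$, which is $e^{O(\sqrt L)}$, and each state has $O(\sqrt L)$ non-zero entries. By detailed balance and Stirling's formula, the chain has the invariant measure
\[
\mathfrak m(F)=L!\prod_k\frac{w_k^{LF_k}}{(LF_k)!}=e^{-L\Hcal(F)+o(L)}\ ,
\]
with an error that is uniform in $F$. If $P_t$ is the law of $F^L(t)$, then $\sum_FP_t(F)\log(P_t(F)/\mathfrak m(F))$ is non-increasing in $t$, and it equals $L\,\E\Hcal(F^L(t))+o(L)$ uniformly in $t$. With Lemma \ref{lem:lln} and \eqref{lip}, we obtain for every fixed $T$
\[
\limsup_{L\to\infty}\ \sup_{t\geq T}\E\,\Ecal(F^L(t))\leq\Hcal(S_Tf^0)-\Hcal(\bar f)\ .
\]
By \eqref{schlichting} the right-hand side vanishes as $T\to\infty$, and so does $\sup_{t\geq T}\|S_tf^0-\bar f\|_1$. Pinsker's inequality now controls $\E\|F^L(t)-S_tf^0\|_1$ for $t\geq T$, and Lemma \ref{lem:lln} and \eqref{lip} control it for $t\leq T$. \qed

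\section{Examples of non-ergodic behaviour\label{sec:examples}}

We prove Corollary \ref{cor} by choosing $V$. We take $r=1$, and we may decrease $\epsilon$ so that $W$ is as close to $V$ as needed.

\subsection{Coexisting stationary solutions}

Let $n=1$, and let the inward pointing field $V$ have exactly $2q-1$ zeros, all simple. Then the same holds for $W$, and $q$ of its zeros are attractors. All stationary solutions of density $\rho$ belong to $\Acal$, so part (a) follows from Theorems \ref{thm:main} and \ref{thm:particle}(ii).

The relaxation time $t_{rel}$, defined as the optimal constant in the Poincar\'e inequality, is also at least exponential. Indeed, any configuration can be reached from any other in at most $N$ jumps, so $\min_\eta\pi_{L,N}(\eta)\geq(CL^2)^{-N}$, and the mixing time is at most $C\,t_{rel}\,L\log L$.

\subsection{An oscillating stationary state}

Let $n=2$ and
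\[
V(x)=(2+x_1)\Big(\big(\tfrac14-|x|^2\big)x+(-x_2,x_1)\Big)\ .
\]
The origin is a hyperbolic source, and all other orbits in $B$ converge to the hyperbolic periodic orbit $|x|=1/2$. The motion on this circle is slower where $x_1<0$, so its time average is not the origin. These properties persist under small $C^1$ perturbations. Thus $W$ has a single zero $x^*$, which is a source, and a periodic orbit $A$ which attracts all other points and whose time average differs from $x^*$. The set $A_W$ is the closed disc bounded by $A$.

By Theorem \ref{thm:main}, $\Psi(x^*)$ is the only stationary solution in $\Pcal_\rho$, it is unstable, and $\Psi(A)$ is an attracting periodic orbit. This orbit carries only one invariant probability measure. By Theorem \ref{thm:particle}(iii) the stationary law of $F^L$ converges to this measure, and Lemma \ref{lem:lln} gives convergence of the stationary process, locally uniformly in time. By exchangeability $\pi_{L,N}[\eta_1=k]=\E F^L_k$, so the marginal converges to the time average of the periodic solution. This average lies in $\Pcal_\rho$, and it is not stationary because its image under $\Pi$ is not $x^*$. Finally,
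\[
\mathrm{Cov}\big(h_1(\eta_1),h_1(\eta_2)\big)=\mathrm{Var}\,\langle F^L,h_1\rangle+O(1/L)
\]
converges to the variance of $x_1$ along $A$, which is positive. This proves part (b).

In particular, the construction of stationary solutions as limits of marginals, proposed in \cite[Section 4.2]{GJ}, needs further assumptions on the rates. The conclusion of Theorem \ref{thm:sym} also fails in this example. For $f^0\in\Psi(A)$ the solution $S_tf^0$ is periodic, whereas $\E F^L(t)$ converges as $t\to\infty$ for every $L$.

\subsection{Strange attractors}

Let $n=3$, and let $V$ have a hyperbolic attractor of positive topological entropy, such as a suspension of Plykin's attractor inside a solid torus (see \cite{NRT}). By structural stability of hyperbolic attractors \cite[Section 18.2]{KH}, the same holds for $W$. Parts (ii) and (iii) of Theorem \ref{thm:main} then give part (c).

\section{Discussion\label{sec:discussion}}

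Within the family \eqref{rates}, a symmetric matrix leads to convergence to equilibrium and to a mean-field limit that is uniform in time. No positive bound on the asymmetry is small enough, on its own, to restrict the robust dynamics that can occur. A general convergence theorem for \eqref{mfe} must therefore rest on further structure, such as the monotonicity used in \cite{EV}. We end with some remarks on what our results do and do not cover.

\begin{itemize}
\item The field $V$ is realized up to a small error in $C^r$. So every phenomenon that occurs for a $C^r$-open set of inward pointing fields occurs for an open set of rates. We do not claim exact realization of a given field.

\item The construction is not quantitative. The size $K$ and the ratio of the largest to the smallest rate depend on $V$ and $\epsilon$ and may be very large, and the attractor is small. In particular, the symmetric part of $b$ depends on $\epsilon$, and we do not claim that a fixed reversible model is unstable under small perturbations. It would be interesting to find the smallest $K$ that allows oscillations.

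\item Our examples lose no mass at the density $\rho$. For $\rho\geq\rho_c$ this is because the first step of the proof raises the critical density. We do not know whether a coarsening condensed phase can coexist with an oscillating or chaotic background.

\item Corollary \ref{cor}(b) shows that a limit of stationary marginals need not be a stationary solution. We have not decided whether the marginals can fail to converge.

\item The proofs use the complete graph. Whether misanthrope-type processes on a finite-dimensional lattice can have several ergodic stationary measures with the same density, or oscillating states, is not addressed here.
\end{itemize}

\end{document}
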